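\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbf{P}}
\newcommand{\se}{\mathrm{se}}

\title{Large Sample Theory for Regularized Estimators\\ without Known Error Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jansson and Pouzo showed that a differentiable regularization is asymptotically linear, in a generalized sense, along some diverging tuning sequence. That sequence depends on the unknown distribution, and their data-driven rules require known error bounds. We give rules that need no such bounds. Under Hadamard differentiability at the true distribution, one rule yields a linear representation and a studentized central limit theorem. Two further rules treat the estimator as a black box and compete with any countable list of tuning sequences and rates, for instance all computable ones. The first attains every rate that the list attains, up to an arbitrarily slowly growing loss. The second undersmooths whenever a member of the list does. Counterexamples show that neither the loss nor the restriction to a list can be removed.
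\end{abstract}

\tableofcontents

\section{Introduction}

A regularized estimator replaces a parameter mapping $\psi$, which cannot usefully be evaluated at the empirical distribution $P_n$, by a member $\psi_k$ of an approximating sequence. Bickel and Li \cite{BL} proposed this as a common description of kernel, series and penalization methods, and Jansson and Pouzo \cite{JP}, henceforth JP, built a large sample theory on it.

That theory has two main results.\footnote{We follow the numbering of the version of \cite{JP} that treats asymptotic representations in Section 6.} Theorem 4.1 in JP shows that a Lepski rule matches the best trade-off between the approximation error and a modulus of continuity of $\psi_k$. Theorem 6.1 in JP shows that differentiability of each $\psi_k$ implies generalized asymptotic linearity (GAL) along \emph{some} diverging tuning sequence. Both call for information about the unknown distribution $P$. The first takes the moduli as an input, and the sequence in the second comes from a diagonal argument at $P$. Its data-driven substitute, Proposition 6.4 in JP, takes bounds on the remainder and on the influence functions as inputs, and does not identify a limit law. In this paper we ask what can be achieved without this information.

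Our first result concerns rates. Fix a countable list of tuning sequences, each paired with a rate. We construct one rule that attains every listed rate that the corresponding sequence attains at $P$, with $n$ replaced by $n/l_n$ for an arbitrarily slowly diverging $l_n$. We assume only that $\psi_k(P_n)$ is consistent for $\psi_k(P)$ when $k$ is fixed. The benchmark is the actual error of the estimator, which can be much smaller than a bound derived from continuity.\footnote{Rules in the tradition of \cite{Lepski,GL}, such as that of \cite{GN}, are calibrated by a bound on the stochastic error derived for the problem at hand. For linear functionals in Gaussian models, \cite{CL} showed that the logarithmic price of adaptation can disappear when error is measured in probability.} We also obtain the full conclusion of Theorem 4.1 in JP without knowing the moduli.

Our second set of results concerns distribution theory. The central one makes Theorem 6.1 in JP feasible. If each $\psi_k$ is Hadamard differentiable at $P$ with respect to a Donsker class, then a rule that does not depend on $P$ selects a diverging tuning parameter, estimates the influence function, and delivers a studentized central limit theorem centered at $\psi_k(P)$. No rate is imposed on the remainder, the variance or the approximation error. A further rule gives the linear representation and the central limit theorem centered at $\psi(P)$ itself, whenever some listed sequence undersmooths. Neither result requires root-$n$ estimability.\footnote{The closest work is \cite{BvdL}, which proves asymptotic normality of one-step estimators at a smoothing level chosen on a subsample. It assumes that bias and variance follow power laws and that the remainder obeys rate conditions. See \cite{vdLBC,QLC} for data-driven tuning of particular plug-in methods in root-$n$ problems.}

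Ideally, one rule would match the best of \emph{all} tuning sequences at every $P$, with no loss. Our last results show that this is impossible, even for Bernoulli data, and also for the integrated square density studied by JP. In particular, the slowly growing loss discussed in Remark 4.1 of JP is unavoidable for any estimator.

As in JP, all limits are taken at a fixed $P$. Our rules are meant to establish what is attainable, and we make no claim about their computational cost or small sample performance.

\bigskip

\textbf{Notation.} We write $Qf=\int f\,dQ$ and $\|Q\|_{\mathcal F}=\sup_{f\in\mathcal F}|Qf|$. The standard deviation of $f(Z)$ under $P$ is $s(f)$, and $L^2_0(P)$ is the set of non-zero, mean zero elements of $L^2(P)$. We abbreviate ``with probability approaching one'' by wpa1. Weak convergence is denoted by $\Rightarrow$ and the standard normal distribution function by $\Phi$.

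\section{Setup}

The data $Z_1,Z_2,\dots$ are IID with law $P$ on a Euclidean Borel set $\mathcal Z$, and $\PP$ is their joint law. Let $\mathcal D$ be the set of empirical distributions of finite samples. A \textbf{model} $\mathcal M$ is a set of distributions, and a \textbf{parameter} is a mapping $\psi$ from $\mathcal M$ to a separable normed space $(\Theta,\|\cdot\|)$. The following notions are those of JP.

\begin{definition}
A \textbf{regularization} of $\psi$ is a sequence of mappings $\psi_k:\mathcal M\cup\mathcal D\to\Theta$, $k\in\mathbb N$, such that $B_k(P)\equiv\|\psi_k(P)-\psi(P)\|\to0$ for every $P\in\mathcal M$. It is \textbf{consistent} at $P$ if $\psi_k(P_n)=\psi_k(P)+o_P(1)$ for each $k$. It is \textbf{continuous} at $P$ for a distance $d$ if $\|\psi_k(Q)-\psi_k(P)\|\le\delta_k(d(Q,P))$ for all $Q$ and $k$, where $\delta_k$ is continuous, non-decreasing and vanishes at zero.\footnote{JP allow any unbounded tuning set in $\mathbb R_+$. For Theorem \ref{thm:gal}, choose an increasing unbounded sequence in that set and relabel it. The other positive results hold verbatim.}
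\end{definition}

A \textbf{rule} is a sequence of statistics $\hat k_n:\mathcal Z^n\to\mathbb N$. Mappings on $\mathcal D$ are assumed to be Borel functions of the underlying samples. Suprema over $\mathcal D$ are then universally measurable, which suffices for our purposes.

\begin{definition}
A \textbf{list} is a non-empty countable set $\mathcal A$ of pairs $(\boldsymbol k,\boldsymbol a)$, where $\boldsymbol k=(k_n)_n$ is a diverging tuning sequence and $\boldsymbol a=(a_n)_n$ is positive, non-increasing and tends to zero.
\end{definition}

One may list all pairs built from rational powers of $n$ and of its iterated logarithms, or indeed all computable pairs. Thus a list need not reflect any knowledge of the problem.

\section{Data-driven Tuning and Rates of Convergence}\label{sec:rate}

We say that a pair $(\boldsymbol k,\boldsymbol a)$ is \textbf{attained} at $P$ if
\[
\lim_{M\to\infty}\ \limsup_{n\to\infty}\ \sup_{m\ge n}\ \PP\big(\|\psi_{k_n}(P_m)-\psi(P)\|>Ma_n\big)=0 .
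\]
That is, the error of $\psi_{k_n}(P_n)$ is $O_P(a_n)$, and it remains so if more observations are supplied.

\begin{theorem}\label{thm:rate}
Let $\mathcal A$ be a list, and let $(l_n)_n$ be positive integers with $l_n\to\infty$ and $n/l_n\to\infty$. There is a rule such that, at every $P\in\mathcal M$ at which the regularization is consistent,
\[
\|\psi_{\hat k_n}(P_n)-\psi(P)\|=O_P\big(a_{\lfloor n/l_n\rfloor}\big)
\]
for every $(\boldsymbol k,\boldsymbol a)\in\mathcal A$ that is attained at $P$. The rule uses only $\mathcal A$, $(l_n)_n$ and the values of the estimators $\psi_k$ on subsamples of the data.
\end{theorem}

\begin{proof}
The proof is in Appendix \ref{app:rate}.
\end{proof}

\begin{remark}[Idea of the proof]
The assertion that a pair is attained with a given constant restricts the law of the estimators at every sample size. If one of these restrictions fails, subsamples eventually reveal it. The rule discards refuted assertions and reconciles the others by pairwise comparisons. Testing by enumeration goes back to \cite{Cover,DP}, the comparisons are in the spirit of \cite{Lepski}, and confidence is amplified by the median device of \cite{NY}. $\triangle$
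\end{remark}

JP assume continuity and $d(P_n,P)=o_P(r_n^{-1})$ for a known $r_n\to\infty$. If $r_n$ is non-decreasing, these conditions imply that every pair with $\delta_{k_n}(r_n^{-1})+B_{k_n}(P)=O(a_n)$ is attained. Theorem \ref{thm:rate} needs neither $d$, $r_n$, $\delta_k$, nor monotonicity in $k$, but it speaks only of listed rates. The next result covers unlisted rates as well. It contains the bound of Theorem 4.1 in JP, whose rule is built from known monotone majorants of the moduli. Let $\bar B_k(P)=\sup_{k'\ge k}B_{k'}(P)$.

\begin{proposition}\label{pro:moduli}
Given $d$, $r_n\to\infty$ and finite grids $\mathbb K_n$, there is a rule with the following property. If the regularization is continuous at $P\in\mathcal M$, with any moduli $(\delta_k)_k$, and $d(P_n,P)=o_P(r_n^{-1})$, then wpa1
\[
\|\psi_{\hat k_n}(P_n)-\psi(P)\|\le\min_{k\in\mathbb K_n}\{10\,\delta_k(r_n^{-1})+5\bar B_k(P)\}.
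\]
\end{proposition}

\begin{proof}
The proof is in Appendix \ref{app:rate}.
\end{proof}

\begin{example}[Integrated Square Density]\label{exa:isd}
Let $P$ have density $p$ on $\mathbb R$, let $\psi(P)=\int p^2$, and let
\[
\psi_k(Q)=\iint k\kappa(k(x-y))\,Q(dx)Q(dy).
\]
Here $\kappa$ is the standard normal density, except that $\kappa(0)=0$, which deletes the diagonal terms. Suppose that $p$ is bounded and lies in the $L^2$-Sobolev space $H^\alpha$, with $0<\alpha\le1/2$. Theorem 1 in \cite{GN} gives $B_k(P)\le Ck^{-2\alpha}$ and
\begin{equation}\label{eq:GN}
E\big|\psi_k(P_n)-\psi_k(P)-2(P_n-P)p\big|^2\le C\big(kn^{-2}+k^{-2\alpha}n^{-1}\big),
\end{equation}
with $C$ depending on $p$. For $\alpha<1/4$, the pair $k_n=\lceil n^{2/(4\alpha+1)}\rceil$, $a_n=n^{-4\alpha/(4\alpha+1)}$ is therefore attained. Theorem \ref{thm:rate} gives the rate
\[
(l_n/n)^{4\alpha/(4\alpha+1)}
\]
simultaneously for all rational, or all computable, $\alpha<1/4$. The Lepski rule in Theorem 2 of \cite{GN} has $\sqrt{\log n}$ in place of $l_n$. This does not conflict with the lower bound of \cite{EL}, which concerns maximal mean squared error. For an unlisted $\alpha$, Theorem \ref{thm:rate} gives the optimal exponent but not the bound of \cite{GN}. $\triangle$
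\end{example}

\section{Feasible Asymptotic Representations}\label{sec:gal}

From now on $\Theta=\mathbb R$. Theorem 6.1 in JP assumes a class $\mathcal U$ of sets of directions $a(\mu-P)$, with $a\ge0$ and $\mu$ a discrete distribution, that has two properties. First, each $\psi_k$ has a continuous linear derivative at $P$, and the remainder at $P+tQ$ is $o(t)$ uniformly over $Q\in U$, for each $U\in\mathcal U$. Second, for each $\epsilon>0$, some $U\in\mathcal U$ contains $\sqrt n(P_n-P)$ with probability at least $1-\epsilon$ for all large $n$. The conclusion is that, for some $k_n\to\infty$ depending on $P$,
\begin{equation}\label{eq:gal}
\psi_{k_n}(P_n)-\psi_{k_n}(P)=P_n\varphi_{k_n}(P)+o_P\big(n^{-1/2}s(\varphi_{k_n}(P))\big),
\end{equation}
where $\varphi_k(P)\in L^2_0(P)$ is the influence function of $\psi_k(P_n)$ for fixed $k$.

For an arbitrary class $\mathcal U$ this theorem has no data-driven version (Proposition \ref{pro:support}), so we work with its standard instance. Let $\mathcal S$ be a known countable class of Borel functions bounded by one. We take it to contain zero and to separate distributions; this can be arranged by adding indicators of rational orthants. Measures are viewed as elements of $\ell^\infty(\mathcal S)$. Let $\mathbb U\subseteq\ell^\infty(\mathcal S)$ be the subspace of functions that are uniformly continuous for $\rho(f,g)=P|f-g|$.

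\begin{assumption}\label{ass:H}
(i) $\mathcal S$ is $P$-Donsker, with limit process $\mathbb G$. (ii) For each $k$ there is a continuous linear $L_k:\mathbb U\to\mathbb R$ such that $(\psi_k(Q_j)-\psi_k(P))/t_j\to L_kh$ whenever $Q_j\in\mathcal D$, $0<t_j\to0$ and $(Q_j-P)/t_j\to h\in\mathbb U$. (iii) $\sigma_k^2\equiv\mathrm{Var}(L_k\mathbb G)>0$ for each $k$.
\end{assumption}

Parts (i) and (ii) are the Donsker--Hadamard condition in Remark 6.4 of JP, and (iii) is their requirement that the influence be non-zero.\footnote{The other route in that remark, Fr\'echet differentiability in $p$-variation with $p>2$, is a special case, because bounded sets of functions of $q$-variation with $q<2$ are Donsker \cite{Dudley}.} The next assumption is used only in the last part of the theorem. It holds, for example, if $\psi_k(Q)$ is a continuously differentiable function of finitely many moments $Qf$, $f\in\mathcal S$.

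\begin{assumption}\label{ass:C}
For each $k$, the influence function $\varphi_k(P)$ exists and is bounded. There are known functions $\varphi_k(Q)(z)$, jointly Borel in $Q\in\mathcal D$ and $z$, such that $\|\varphi_k(Q)-\varphi_k(P)\|_\infty\to0$ as $\|Q-P\|_{\mathcal S}\to0$.
\end{assumption}

We now describe the rule. Throughout, $j$ and $k$ are integers with $1\le j\le\log n$ and $3\le k\le\log n$. Let $P^0$ be the empirical distribution of the first $n_0=\lceil\sqrt n\rceil$ observations, and let $\hat s(f)$ be the standard deviation of $f$ under $P^0$. Let $P^k$ be the empirical distribution of the $m_k=\lceil n/k^4\rceil$ observations that follow $Z_{n_0}$. These pilot samples are nested, and they shrink as $k$ grows. With $E_\varepsilon$ denoting expectation over independent random signs, put
\begin{align*}
\mathcal F_j&=\{f-g: f,g\in\mathcal S,\ P^0|f-g|\le2/j\},\\
\tilde w_{kj}&=E_\varepsilon\sup_{f\in\mathcal F_j}\Big|m_k^{-1/2}\sum_{i=1}^{m_k}\varepsilon_if(Z_{n_0+i})\Big|,\qquad \hat w_{kj}=2(\tilde w_{kj}+n^{-1/4}),\\
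\mathcal C_k&=\big\{Q\in\mathcal D:\sqrt{m_k}\,\|Q-P^k\|_{\mathcal F_j}\le2k^2(\hat w_{k1}\hat w_{kj})^{1/2}\text{ for all }j\big\}.
\end{align*}
Enumerate the rational linear combinations of elements of $\mathcal S$ as $v_1,v_2,\dots$. We say that $v\in\{v_1,\dots,v_n\}$ \textbf{certifies} $k$ if $\|v\|_\infty\le\log n$, $\hat s(v)\ge1/\log n$, and
\begin{equation}\label{eq:cert}
|\psi_k(Q)-\psi_k(Q')-(Q-Q')v|\le\frac{\hat s(v)}{k\sqrt n}\qquad\text{for all }Q,Q'\in\mathcal C_k .
\end{equation}
Let $\hat k_n$ be the largest certified $k$, let $\hat v_n$ be the first function that certifies it, and let $\hat\sigma_n=\hat s(\hat v_n)$. If no $k$ is certified, set $(\hat k_n,\hat v_n,\hat\sigma_n)=(1,0,1)$. In the \textbf{augmented} rule, certification also requires
\begin{equation}\label{eq:aug}
\|\varphi_k(Q)\|_\infty\le\log n\quad\text{and}\quad\hat s(v-\varphi_k(Q))\le\hat s(v)/k\qquad\text{for all }Q\in\mathcal C_k .
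\end{equation}

\begin{theorem}\label{thm:gal}
At every $P\in\mathcal M$ satisfying Assumption \ref{ass:H}, the following hold.
\begin{enumerate}
\item $\hat k_n\to\infty$ in probability.
\item There are non-random $\nu_{n,k}\in L^2_0(P)$ such that $s(\hat v_n-\nu_{n,\hat k_n})=o_P(s(\nu_{n,\hat k_n}))$ and
\[
\psi_{\hat k_n}(P_n)-\psi_{\hat k_n}(P)=P_n\nu_{n,\hat k_n}+o_P\big(n^{-1/2}s(\nu_{n,\hat k_n})\big).
\]
\item $\sqrt n\,\big(\psi_{\hat k_n}(P_n)-\psi_{\hat k_n}(P)\big)/\hat\sigma_n\Rightarrow N(0,1)$.
\item If Assumption \ref{ass:C} also holds, the augmented rule satisfies parts 1--3 with $\nu_{n,k}=\varphi_k(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof is in Appendix \ref{app:gal}.
\end{proof}

Part 4 is exactly \eqref{eq:gal} at a data-driven tuning parameter. Without Assumption \ref{ass:C}, the influence in part 2 cannot in general be taken to be $\varphi_k(P)$ (Proposition \ref{pro:derivative}). This makes no difference to part 3. Parts 2 and 3 also supply the variance estimator that JP leave for future research.

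\begin{remark}[Idea of the proof]
The sets $\mathcal C_k$ are built from local Rademacher averages (cf.\ \cite{BBM}). They are large enough for \eqref{eq:cert} to imply that the estimator is nearly linear. They are also small enough for $\sqrt n(\mathcal C_k-P)$ to be asymptotically compact, so Hadamard differentiability makes each fixed $k$ pass with high probability. Finally, the event $\{\hat k_n=k\}$ depends only on the first $n_0+m_k$ observations. The number of observations used for selection is therefore a stopping time of order $o_P(n)$, and the central limit theorem survives even though the estimator uses the whole sample. $\triangle$
\end{remark}

\subsection{Undersmoothing}\label{sec:under}

Inference on $\psi(P)$ also requires a negligible approximation error. Let $n_1=\lfloor n/2\rfloor$. We say that a pair $(\boldsymbol k,\boldsymbol a)$ \textbf{undersmooths} at $P$ if there are $\nu_n\in L^2_0(P)$ such that, for all large $n$,
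\begin{align}
\sup_{m\ge n}\PP\big(|\psi_{k_n}(P_m)-\psi(P)|>a_n\big)&\le a_n,\label{eq:U1}\\
\max_{m\in\{n_1,n\}}E\min\Big\{1,\frac{\sqrt n\,|\psi_{k_n}(P_m)-\psi(P)-P_m\nu_n|}{s(\nu_n)}\Big\}&\le a_n,\label{eq:U2}\\
n^{-1/2}P|\nu_n|^3/s(\nu_n)^3&\le a_n.\label{eq:U3}
\end{align}
These conditions are consistency, GAL centered at $\psi(P)$, and Lyapunov's condition. Each is required at the rate $a_n$, which may be extremely slow.

We use a half-sample standard error. For $e\in\{-1,1\}^{n_1}$, let $P^{(e)}$ be the empirical distribution of the sample that contains $Z_{2i-1}$ if $e_i=1$ and $Z_{2i}$ otherwise, for $i\le n_1$. Let $\se_{n,k}$ be the $\Phi(1)$-quantile of $\{\psi_k(P^{(e)})-\psi_k(P^{(-e)})\}/2$ when $e$ is uniform and the data are held fixed.

\begin{theorem}\label{thm:under}
For every list $\mathcal A$ there is a rule, using only $\mathcal A$ and the values of the estimators on subsamples, with the following property. Suppose that the regularization is consistent at $P\in\mathcal M$ and that some pair in $\mathcal A$ undersmooths at $P$. Then there are non-random $\nu_n^*\in L^2_0(P)$ such that
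\[
\psi_{\hat k_n}(P_n)-\psi(P)=P_n\nu^*_n+o_P\big(n^{-1/2}s(\nu^*_n)\big).
\]
Moreover, $\sqrt n\,\se_{n,\hat k_n}/s(\nu_n^*)=1+o_P(1)$ and
\[
\frac{\psi_{\hat k_n}(P_n)-\psi(P)}{\se_{n,\hat k_n}}\Rightarrow N(0,1).
\]
\end{theorem}

\begin{proof}
The proof is in Appendix \ref{app:under}.
\end{proof}

\begin{remark}
Polynomial bounds on the remainder and the approximation error typically show that $k_n=\lceil n^\gamma\rceil$ undersmooths for all $\gamma$ in an open interval that depends on $P$. Such an interval contains a rational number, so the restriction to a list then costs nothing. The user need not know the interval, the influence functions, or the two bounds in Assumption 6.1 of JP. The theorem does not assert that the selected sequence has the smallest variance among those that undersmooth. $\triangle$
\end{remark}

\section{Examples: Limits of Data-driven Tuning}\label{sec:limits}

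In the first three examples the data are Bernoulli. We identify a distribution with its mean, take $\mathcal M=(0,1)$, and let $d$ be the absolute difference of means, so that $d(P_n,P)=O_P(n^{-1/2})$.

\begin{example}[The loss is necessary]
Let $\langle x\rangle$ be the distance from $x$ to the nearest integer. Take the Takagi--Landsberg function and its partial sums,
\[
\psi(p)=\sum_{j\ge0}2^{-j/2}\langle2^jp\rangle,\qquad\psi_k(p)=\sum_{0\le j<k}2^{-j/2}\langle2^jp\rangle .
\]
This regularization is continuous with $\delta_k(t)=3\cdot2^{k/2}t$, and $B_k(p)$ is non-increasing in $k$.

\begin{proposition}\label{pro:loss}
No estimator has error $O_P(\inf_k\{\delta_k(n^{-1/2})+B_k(p)\})$ at every $p$. Moreover, there is a list of two pairs for which no estimator satisfies the bound of Theorem \ref{thm:rate} with $l_n=1$.
\end{proposition}

Hence the condition $d(P_n,P)=o_P(r_n^{-1})$ in Theorem 4.1 of JP cannot be weakened to $O_P(r_n^{-1})$, whatever rule is used. $\triangle$
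\end{example}

\begin{example}[The list is necessary]
Let $g(p)=2^{-K}$ if $p$ has denominator $2^K$ in lowest terms, and $g(p)=0$ if $p$ is not dyadic. Let $\chi$ be a smooth function with values in $[0,1]$, equal to one near zero and supported in $[-1/8,1/8]$. Put
\[
\psi(p)=p+g(p),\qquad\psi_k(x)=x+\sum_{0<i<2^k}g(i2^{-k})\chi(2^kx-i).
\]

\begin{proposition}\label{pro:list}
This is a regularization by smooth functions. At every $p$ there is a diverging $\boldsymbol k$ such that $(\boldsymbol k,(n^{-1/2})_n)$ is attained and $(\boldsymbol k,(n^{-1/4})_n)$ undersmooths. Yet, for any positive $b_n\to0$, no estimator has error $O_P(b_n)$ at every $p$.
\end{proposition}

Thus Theorems \ref{thm:rate} and \ref{thm:under} fail if the list is replaced by the set of all pairs. $\triangle$
\end{example}

\begin{example}[The derivative need not be a feasible influence]
Let $u$ be a differentiable function of period one, continuously differentiable off the integers, with $|u'|\le1/2$ and $u(x)=(8\pi)^{-1}x^2\sin(2\pi/x)$ near zero. It is obtained by multiplying this expression by a smooth cut-off with small support. Put $\psi(p)=p$ and $\psi_k(x)=x+2^{-k}u(2^kx)$. Assumption \ref{ass:H} holds at every $p$, with $\varphi_k(P)(z)=\psi_k'(p)(z-p)$.

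\begin{proposition}\label{pro:derivative}
No rule diverges in probability and satisfies \eqref{eq:gal}, with $k_n=\hat k_n$, at every $p$.
\end{proposition}

So Assumption \ref{ass:C} cannot be dropped from part 4 of Theorem \ref{thm:gal}. $\triangle$
\end{example}

\begin{example}[Differentiability under an arbitrary class is not enough]
Let $\mathcal Z=\mathbb N$ and $\mathcal M=\{P:0<P(\{1\})<1\}$. Put
\[
\psi(P)=P(\{1\})+1\{P\text{ has infinite support}\},\qquad\psi_k(Q)=Q(\{1\})+1\{Q((k,\infty))>0\}.
\]

\begin{proposition}\label{pro:support}
The hypotheses of Theorem 6.1 in JP hold at every $P\in\mathcal M$. No rule diverges in probability and satisfies $\psi_{\hat k_n}(P_n)-\psi_{\hat k_n}(P)=o_P(1)$ at every $P\in\mathcal M$.
\end{proposition}

Some restriction on $\mathcal U$, such as Assumption \ref{ass:H}, is therefore needed in Theorem \ref{thm:gal}. $\triangle$
\end{example}

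\begin{example}[Integrated Square Density (cont.)]
The gap between existence and feasibility also arises in a classical problem. In Example \ref{exa:isd}, call an estimator $T_n$ \emph{efficient} at $p$ if $T_n-\psi(P)=2(P_n-P)p+o_P(n^{-1/2})$.

\begin{proposition}\label{pro:critical}
At every bounded density in $H^{1/4}$, the estimator $\psi_{k_n}(P_n)$ is efficient for some non-random $(k_n)_n$. However, an estimator that is efficient at every smooth density supported in $[0,1]$ fails to be root-$n$ consistent at some bounded density in $H^{1/4}$.
\end{proposition}

An adaptation penalty at this smoothness is known for maximal risk; see \cite{EL} and Remark 4 in \cite{GN}. The proposition shows that it persists in probability at a fixed density. $\triangle$
\end{example}

The five propositions are proved in Appendix \ref{app:limits}.

\section{Conclusion}

Rates of convergence, generalized asymptotic linearity and normal inference for regularized estimators can all be obtained without known bounds on the sampling error. Hadamard differentiability at the true distribution suffices for inference on the regularized parameter. For the parameter itself, a single rule can compete with any countable list of tuning sequences and rates, though not with all of them. A natural next step is to find classes of regularizations for which the checks behind these rules are inexpensive.

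\appendix

\section{Appendix for Section \ref{sec:rate}}\label{app:rate}

A \emph{claim} is a countable family of inequalities $\PP(E_t)\le\beta_t$, $t\in\mathbb N$. Each $\beta_t$ is a known number, and each $E_t$ is a known event determined by finitely many observations. Events involving several independent samples are allowed, since these can be taken as disjoint stretches of the data.

\begin{lemma}\label{lem:test}
Every claim has a sequence of tests that, at each $P$, accepts wpa1 if the claim is true and rejects wpa1 if it is false.
\end{lemma}

\begin{proof}
Form $N=\lfloor\sqrt n\rfloor$ disjoint blocks of $N$ observations. For each $t\le n$ such that $E_t$ is determined by $Z_1,\dots,Z_N$, compute the frequency of $E_t$ over the blocks. Accept if each of these frequencies is at most $\beta_t+n^{-1/8}$. By Hoeffding's inequality, all of them are within $n^{-1/8}$ of their means outside an event of probability at most $2n\exp(-2Nn^{-1/4})=o(1)$. Every fixed $t$ is included for large $n$, and both assertions follow.
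\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
\emph{Step 1: the claims.} For $(\boldsymbol k,\boldsymbol a)\in\mathcal A$ and $M\in\mathbb N$, consider the claim
\begin{equation}\label{eq:claim}
\PP\big(\|\psi_{k_n}(P_m)-\psi_{k_{n'}}(P'_{m'})\|>M(a_n+a_{n'})\big)\le\tfrac14\quad\text{for all }m\ge n\ge M,\ m'\ge n'\ge M,
\end{equation}
where $P'_{m'}$ comes from an independent sample. If the pair is attained, the triangle inequality shows that this claim is true for large $M$.

Conversely, suppose that \eqref{eq:claim} is true. By consistency and $B_{k_{n'}}(P)\to0$, there are $m'(n')\ge n'$ such that
\begin{equation}\label{eq:anchor}
\psi_{k_{n'}}(P'_{m'(n')})\to\psi(P)\quad\text{in probability as }n'\to\infty .
\end{equation}
Passing to the limit in \eqref{eq:claim} by the portmanteau theorem gives
\begin{equation}\label{eq:quarter}
\PP\big(\|\psi_{k_n}(P_n)-\psi(P)\|>Ma_n\big)\le\tfrac14\qquad\text{for all }n\ge M.
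\end{equation}

\emph{Step 2: a ball for each claim.} Enumerate the claims by $i\in\mathbb N$, and let $b=\lfloor n/l_n\rfloor$. For claim $i$, with ingredients $(\boldsymbol k,\boldsymbol a,M)$, evaluate $\psi_{k_b}$ on $l_n$ disjoint blocks of size $b$. Let $y_i$ be the first of these values that lies within $2Ma_b$ of more than half of them, and $y_i=0$ if there is none. Put $\varrho_i=3Ma_b$.

If the claim is true, then by \eqref{eq:quarter} more than half of the values lie within $Ma_b$ of $\psi(P)$ wpa1. Each of those values qualifies for the role of $y_i$. Since two majorities intersect, $\|y_i-\psi(P)\|\le\varrho_i$ wpa1.

\emph{Step 3: the rule.} Go through $i=1,\dots,n$ in order. Keep $i$ if its test from Lemma \ref{lem:test} accepts and $\|y_i-y_j\|\le\varrho_i+\varrho_j$ for every $j$ kept earlier. Let $\hat y$ be the center $y_j$ of a kept claim with the smallest radius, and $\hat y=0$ if none is kept. Let $\hat k_n$ minimize $\|\psi_k(P_n)-\hat y\|$ over the values $k=k_n$ of the first $n$ claims. Break ties by order.

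\emph{Step 4: the bound.} Take an attained pair and a true claim $i$ associated with it. Wpa1, the first $i$ tests are all correct, and the balls of the true claims among the first $i$ all contain $\psi(P)$. Then $i$ is kept, so $\|\hat y-y_i\|\le2\varrho_i$ and $\|\hat y-\psi(P)\|\le3\varrho_i$. By the choice of $\hat k_n$,
\[
\|\psi_{\hat k_n}(P_n)-\psi(P)\|\le2\|\hat y-\psi(P)\|+\|\psi_{k_n}(P_n)-\psi(P)\|=O_P(a_b+a_n)=O_P(a_b).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:moduli}]
We apply the comparison scheme of \cite{GL} to local oscillations. Write $x_k=\psi_k(P_n)$ and put
\begin{align*}
\omega_k&=\sup\{\|\psi_k(Q)-x_k\|:Q\in\mathcal D,\ d(Q,P_n)<(2r_n)^{-1}\},\\
R_k&=\omega_k+\max_{k'\in\mathbb K_n,\,k'\ge k}(\|x_k-x_{k'}\|-\omega_{k'})_+ .
\end{align*}
Let $\hat k_n$ minimize $R_k$ over $\mathbb K_n$. We work on the event $d(P_n,P)<(2r_n)^{-1}$, which occurs wpa1. As $P$ is a $d$-limit of elements of $\mathcal D$, continuity at $P$ gives
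\[
\|x_k-\psi_k(P)\|\le\omega_k\le2\delta_k(r_n^{-1}).
\]
Hence $R_k\le2\omega_k+2\bar B_k(P)$. By the definition of $R_k$, we also have $\|x_k-x_{k'}\|\le R_k+R_{k'}$ for all $k,k'\in\mathbb K_n$. So, for every $k\in\mathbb K_n$,
\[
\|x_{\hat k_n}-\psi(P)\|\le2R_k+\omega_k+\bar B_k(P)\le10\,\delta_k(r_n^{-1})+5\bar B_k(P).\qedhere
\]
\end{proof}

\section{Appendix for Section \ref{sec:gal}}

\subsection{Proof of Theorem \ref{thm:gal}}\label{app:gal}

Statements in square brackets concern the augmented rule under Assumption \ref{ass:C}, and are to be ignored otherwise. Throughout, $n$ exceeds a non-random threshold.

We use three standard properties of a uniformly bounded Donsker class (\cite{VW}, Sections 2.3 and 2.10). It is totally bounded for $\rho$. The class $\{|f-g|:f,g\in\mathcal S\}$ is Glivenko--Cantelli. Finally,
\[
R(\delta)\equiv\limsup_{m\to\infty}E\sup_{\rho(f,g)\le\delta}\Big|m^{-1/2}\sum_{i=1}^m\varepsilon_i(f-g)(Z_i)\Big|
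\]
is finite and tends to zero with $\delta$. We also note that $\psi_k(Q_j)\to\psi_k(P)$ whenever $Q_j\in\mathcal D$ and $\|Q_j-P\|_{\mathcal S}\to0$. To see this, take $t_j=\|Q_j-P\|_{\mathcal S}^{1/2}+1/j$ and $h=0$ in Assumption \ref{ass:H}(ii).

Let $w_{kj}=E[\tilde w_{kj}\mid Z_1,\dots,Z_{n_0}]$, which is non-increasing in $j$, and put
\[
\mathcal N_k=\big\{Q\in\mathcal D:\sqrt{m_k}\,\|Q-P\|_{\mathcal F_j}\le k^2(w_{k1}w_{kj})^{1/2}\text{ for all }j\big\}.
\]

\begin{lemma}\label{lem:omega}
There are numbers $\epsilon_n\to0$ and events $\Omega_n$ with $\PP(\Omega_n)\to1$ on which:
\begin{enumerate}
\item[(a)] $\big|P^0|f-g|-\rho(f,g)\big|\le\epsilon_n$ for all $f,g\in\mathcal S$;
\item[(b)] $w_{kj}\le\hat w_{kj}\le3w_{kj}+4n^{-1/4}$ for all $j$ and $k$;
\item[(c)] $|\hat s(f)-s(f)|\le n^{-1/16}$ for every $f$ with $\|f\|_\infty\le2\log n$ of the form $v_i$ [or $v_i-\varphi_k(P)$], $i\le n$.
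\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the Glivenko--Cantelli property.

For (b), condition on the first $n_0$ observations. The variable $X=\sqrt{m_k}\,\tilde w_{kj}/2$ is a conditional Rademacher average of a symmetric class bounded by one. Such averages are self-bounding and satisfy $\mathrm{Var}X\le EX$ (\cite{BLM}, Section 3.3). Thus $\mathrm{Var}\,\tilde w_{kj}\le2w_{kj}/\sqrt{m_k}$. Since $(w/2+n^{-1/4})^2\ge2wn^{-1/4}$, Chebyshev's inequality gives
\[
\PP\big(|\tilde w_{kj}-w_{kj}|>w_{kj}/2+n^{-1/4}\big)\le n^{1/4}m_k^{-1/2}\le n^{-1/4}\log^2n .
\]
A union bound over at most $\log^2n$ pairs $(j,k)$ yields (b).

In (c) there are at most $n(1+\log n)$ non-random functions. By Hoeffding's inequality their variances are estimated with uniform error $O_P(n^{-1/4}\log^3n)$. It remains to use $|\hat s-s|\le|\hat s^2-s^2|^{1/2}$.
\end{proof}

\begin{lemma}\label{lem:cover}
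Fix the first $n_0$ observations, and let $P'_N$ be the empirical distribution of $N\ge m_k$ further independent draws from $P$. Then $\PP(P'_N\notin\mathcal N_k)\le8/k^2$.
\end{lemma}

\begin{proof}
Let $X_j=\sqrt{m_k}\,\|P'_N-P\|_{\mathcal F_j}$, which is non-increasing in $j$. The measure $P'_N$ is the average of the empirical distributions of its subsamples of size $m_k$. Convexity and symmetrization therefore give $EX_j\le2w_{kj}$. In particular, $X_j=0$ almost surely if $w_{kj}=0$.

For $l\ge0$, group the indices $j$ with $4^{-l-1}w_{k1}<w_{kj}\le4^{-l}w_{k1}$. If a constraint in this group fails, then $X_{j'}>k^22^{-l-1}w_{k1}$, where $j'$ is the smallest index in the group. By Markov's inequality this has probability at most $4\cdot2^{-l}/k^2$. Summing over $l$ gives the result.
\end{proof}

Let $\Omega_{n,k}=\Omega_n\cap\{P^k\in\mathcal N_k\}$. Call $v\in\{v_1,\dots,v_n\}$ \emph{good} for $(n,k)$ if $\|v\|_\infty\le\log n$, $s(v)\ge1/(2\log n)$, [$s(v-\varphi_k(P))\le2s(v)/k$,] and
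\begin{equation}\label{eq:good}
\PP\big(\sqrt n\,|\psi_k(P_n)-\psi_k(P)-(P_n-P)v|>2s(v)/k\big)\le8/k^2 .
\end{equation}
Whether a function is good does not depend on the data.

\begin{lemma}\label{lem:valid}
On $\Omega_{n,k}$, every $v$ that certifies $k$ is good for $(n,k)$.
\end{lemma}

\begin{proof}
Fix an outcome in $\Omega_{n,k}$. By Lemma \ref{lem:omega}(b) and the triangle inequality, $\mathcal N_k\subseteq\mathcal C_k$. By Lemma \ref{lem:omega}(c), $s(v)\ge\hat s(v)/2\ge1/(2\log n)$.

Since $8/k^2<1$, Lemma \ref{lem:cover} and the Glivenko--Cantelli property of $\mathcal S$ provide $Q_N\in\mathcal N_k$ with $\|Q_N-P\|_{\mathcal S}\to0$. Take $Q'=Q_N$ in \eqref{eq:cert} and let $N\to\infty$. This gives
\[
\sqrt n\,|\psi_k(Q)-\psi_k(P)-(Q-P)v|\le2s(v)/k\qquad\text{for all }Q\in\mathcal N_k .
\]
Lemma \ref{lem:cover} with $N=n$ now yields \eqref{eq:good}, because $P_n'$ and $P_n$ have the same law.

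[The same limit in \eqref{eq:aug} gives $\|\varphi_k(P)\|_\infty\le\log n$ and $\hat s(v-\varphi_k(P))\le\hat s(v)/k$. Hence $s(v-\varphi_k(P))\le s(v)/k+2n^{-1/16}\le2s(v)/k$, since $s(v)/k\ge1/(2\log^2n)$.]
\end{proof}

\begin{lemma}\label{lem:pass}
For fixed $k\ge3$ and all large $n$, the index $k$ is certified on $\Omega_{n,k}$.
\end{lemma}

\begin{proof}
Let $c_j=9k^4(R(3)R(3/j))^{1/2}$ for $j\in\mathbb N$, so that $c_j\to0$. By the Arzel\`a--Ascoli theorem, the set
\[
\mathcal K=\{h\in\ell^\infty(\mathcal S):\|h\|_\infty\le c_1,\ |h(f)-h(g)|\le c_j\text{ whenever }\rho(f,g)\le1/j\}
\]
is a compact subset of $\mathbb U$.

Let $\mathcal Q_n$ be the union of the sets $\mathcal C_k$ over all outcomes in $\Omega_{n,k}$. On that event, every $Q\in\mathcal C_k$ satisfies
\[
\sqrt n\,\|Q-P\|_{\mathcal F_j}\le3k^4(\hat w_{k1}\hat w_{kj})^{1/2}.
\]
Moreover $\mathcal S\subseteq\mathcal F_1$. For fixed $j$ and large $n$, the class $\mathcal F_j$ contains all $f-g$ with $\rho(f,g)\le1/j$, and only those with $\rho(f,g)\le3/j$. Thus $\hat w_{kj}\le3R(3/j)+o(1)$ uniformly on $\Omega_n$.

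It follows that, for any $Q_n\in\mathcal Q_n$, the functions $h_n=\sqrt n(Q_n-P)$ satisfy each constraint defining $\mathcal K$ up to $o(1)$, uniformly in $f$ and $g$. As $\mathcal S$ is countable, every subsequence of $(h_n)_n$ has a further subsequence that converges pointwise to some $h\in\mathcal K$. Finite $1/j$-nets of $\mathcal S$ show that this convergence is uniform.

We next approximate the derivative. For a combination $v=\sum_i\lambda_if_i$, put $L_vh=\sum_i\lambda_ih(f_i)$. By the bipolar theorem, the absolutely convex hull of the evaluations $h\mapsto h(f)$ is weak$^*$ dense in the unit ball of the dual of $\mathbb U$. Since $\mathbb U$ is separable, there are rational combinations $v^{(i)}$ such that the $L_{v^{(i)}}$ are bounded in norm and converge pointwise to $L_k$. They therefore converge uniformly on $\mathcal K$.

The centered Gaussian variables $(L_k-L_{v^{(i)}})\mathbb G$ tend to zero almost surely, hence in $L^2$. So $s(v^{(i)})\to\sigma_k$. [By the delta method applied to $Q\mapsto\psi_k(Q)-Qv^{(i)}$, the variance of $(L_k-L_{v^{(i)}})\mathbb G$ is $s(\varphi_k(P)-v^{(i)})^2$.] We can thus fix $v$ such that
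\[
s(v)\ge\frac{\sigma_k}2,\qquad\sup_{h\in\mathcal K}|L_kh-L_vh|\le\frac{\sigma_k}{8k},\qquad\Big[s(v-\varphi_k(P))\le\frac{\sigma_k}{8k}\Big].
\]
Assumption \ref{ass:H}(ii) with $t_n=n^{-1/2}$, applied along the convergent subsequences above, gives
\[
\limsup_{n\to\infty}\sup_{Q\in\mathcal Q_n}\sqrt n\,|\psi_k(Q)-\psi_k(P)-(Q-P)v|\le\frac{s(v)}{4k}.
\]
As $\hat s(v)\to s(v)$ uniformly on $\Omega_n$, condition \eqref{eq:cert} holds for large $n$. The conditions on the index, the supremum norm and the standard deviation of the fixed function $v$ also hold for large $n$. [Condition \eqref{eq:aug} follows from Assumption \ref{ass:C} and Lemma \ref{lem:omega}(c), because $\sup_{Q\in\mathcal Q_n}\|Q-P\|_{\mathcal S}\to0$.]
\end{proof}

\begin{lemma}\label{lem:unique}
If $k\ge8$ and both $v$ and $v'$ are good for $(n,k)$, then $s(v-v')\le6s(v)/k$.
\end{lemma}

\begin{proof}
Let $f=v-v'$ and $t=2(s(v)+s(v'))/k$, so that $t\ge2/\log^2n$. By \eqref{eq:good},
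\[
\PP(\sqrt n\,|(P_n-P)f|>t)\le16/k^2\le1/4.
\]
If $s(f)>t$, the Berry--Esseen theorem bounds the same probability from below by $2\Phi(-1)-Cn^{-1/2}\log^3n$, which exceeds $1/4$. Hence $s(f)\le t\le2(2s(v)+s(f))/k$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gal}]
By Lemmas \ref{lem:cover} and \ref{lem:pass}, $\liminf_n\PP(\hat k_n\ge k)\ge1-8/k^2$ for every $k\ge3$. This proves part 1.

Let $G_n$ be the set of $k$ for which some function is good for $(n,k)$. For $k\in G_n$, let $\nu_{n,k}$ be the first such function minus its mean. For other $k$, choose $\nu_{n,k}\in L_0^2(P)$ arbitrarily. Write $\sigma_{n,k}=s(\nu_{n,k})$ and $N_k=n_0+m_k$, and note that $N_k\le4n/k^4$.

Fix $K\ge8$. Consider the event on which $\hat k_n\ge K$, the event $\Omega_{n,k}$ occurs for all $k\ge K$, and, for all $k\ge K$ in $G_n$,
\begin{equation}\label{eq:two}
\sqrt n\,|\psi_k(P_n)-\psi_k(P)-P_n\nu_{n,k}|\le\frac{2\sigma_{n,k}}k,\qquad
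\Big|n^{-1/2}\sum_{i\le N_k}\nu_{n,k}(Z_i)\Big|\le\frac{2\sigma_{n,k}}k .
\end{equation}
By part 1, Lemma \ref{lem:cover}, \eqref{eq:good} and Chebyshev's inequality, its complement has probability at most $17\sum_{k\ge K}k^{-2}+o(1)$. On this event, $\hat v_n$ is good for $(n,\hat k_n)$ by Lemma \ref{lem:valid}. So $\hat k_n\in G_n$, and Lemma \ref{lem:unique} gives $s(\hat v_n-\nu_{n,\hat k_n})\le6\sigma_{n,\hat k_n}/K$. Since $K$ is arbitrary, part 2 follows, and so does $\hat\sigma_n/\sigma_{n,\hat k_n}=1+o_P(1)$.

For part 3, let
\[
Y_k=n^{-1/2}\sum_{N_k<i\le n}\nu_{n,k}(Z_i)/\sigma_{n,k}.
\]
By \eqref{eq:two}, $\sqrt n(\psi_{\hat k_n}(P_n)-\psi_{\hat k_n}(P))/\sigma_{n,\hat k_n}$ is within $4/K$ of $Y_{\hat k_n}$ on the event above. The event $\{\hat k_n=k\}$ says that $k$ is certified and no larger index is. It depends only on $Z_1,\dots,Z_{N_k}$, so it is independent of $Y_k$.

For $k\ge K$ in $G_n$, we have $|\nu_{n,k}|/\sigma_{n,k}\le4\log^2n$ and $\mathrm{Var}\,Y_k=1-N_k/n$. The Berry--Esseen theorem gives
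\[
\sup_x|\PP(Y_k\le x)-\Phi(x)|\le C(n^{-1/2}\log^2n+K^{-4}).
\]
Multiply by $\PP(\hat k_n=k)$ and sum over these $k$. Letting $n\to\infty$ and then $K\to\infty$ proves part 3.

For the augmented rule, we also have $s(\nu_{n,k}-\varphi_k(P))\le2\sigma_{n,k}/k$ for $k\in G_n$. Hence $|s(\varphi_k(P))/\sigma_{n,k}-1|\le2/k$ and
\[
\PP\big(\sqrt n\,|P_n(\nu_{n,k}-\varphi_k(P))|>k^{-1/4}\sigma_{n,k}\big)\le4k^{-3/2}.
\]
These probabilities are summable. A union bound over $k\ge K$ therefore lets us replace $\nu_{n,k}$ by $\varphi_k(P)$, which proves part 4.
\end{proof}

\subsection{Proof of Theorem \ref{thm:under}}\label{app:under}

For a given tuning sequence, write $T_n=\psi_{k_n}(P_n)$ and $S_n=\se_{n,k_n}$. By the symmetry $e\mapsto-e$, we have $S_n\ge0$. Let $T_n'$ be the estimator computed after replacing $Z_{n_1+1},\dots,Z_n$ by independent copies.

\begin{lemma}\label{lem:se}
Suppose that \eqref{eq:U2} and \eqref{eq:U3} hold, and let $\tau=s(\nu_n)/\sqrt n$. There is a universal constant $C$ such that the laws of $(T_n-\psi(P))/\tau$ and $(T_n-T_n')/\tau$ are within $Ca_n^{1/3}$ of $N(0,1)$ in Kolmogorov distance, and
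\[
\PP\big(|S_n/\tau-1|>Ca_n^{1/3}\big)\le Ca_n^{1/3}.
\]
\end{lemma}

\begin{proof}
We may assume that $a=a_n$ is below a small universal constant. Let $\xi_i=\nu_n(Z_i)/(\sqrt n\,s(\nu_n))$. Then $\sum_{i\le n}E|\xi_i|^3\le a$, and Jensen's inequality gives $n^{-1/2}\le a$. By \eqref{eq:U2}, the remainder divided by $\tau$, at sample size $n$ or $n_1$, exceeds $a^{1/3}$ in absolute value with probability at most $a^{2/3}$.

Up to such remainders, the two statistics equal $\sum_{i\le n}\xi_i$ and $\sum_{i>n_1}(\xi_i-\xi_i')$, where the $\xi_i'$ come from the copies. These sums have variance $1+O(1/n)$. The Berry--Esseen theorem gives the first assertion.

Let $\zeta_i=\xi_{2i-1}-\xi_{2i}$, and let $\eta_e$ be the remainder for $P^{(e)}$ divided by $\tau$. Then
\[
\frac{\psi_{k_n}(P^{(e)})-\psi_{k_n}(P^{(-e)})}{2\tau}=\frac n{2n_1}\sum_{i\le n_1}e_i\zeta_i+\frac{\eta_e-\eta_{-e}}2 .
\]
Independent centered variables satisfy $E|\sum X_i|^{3/2}\le2\sum E|X_i|^{3/2}$ \cite{vBE}. Hence $E|\sum(\zeta_i^2-E\zeta_i^2)|^{3/2}\le Ca$. By Markov's inequality, outside an event of probability $Ca^{1/3}$ we have
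\[
\Big|\sum\zeta_i^2-1\Big|\le2a^{1/3},\qquad\sum|\zeta_i|^3\le a^{1/3},\qquad2^{-n_1}\#\{e:|\eta_e|>a^{1/3}\}\le a^{1/3}.
\]
Apply the Berry--Esseen theorem to the signs $e_i$, given such data. The conditional law of the half-sample difference above is then within $Ca^{1/3}$ of $N(0,1)$. Its $\Phi(1)$-quantile, which is $S_n/\tau$, is therefore within $Ca^{1/3}$ of one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:under}]
\emph{Step 1: the rule.} For $(\boldsymbol k,\boldsymbol a)\in\mathcal A$ and $M\in\mathbb N$, put $\gamma_n=Ma_n^{1/3}$. Let $P'_{m'}$ come from an independent sample, and let $S_n''$ be an independent copy of $S_n$. Consider the claim that, for all $n\ge M$, all $m'\ge n'\ge M$, all rational $x$ and both signs,
\begin{align}
\PP\big(\pm(T_n-\psi_{k_{n'}}(P'_{m'}))>xS_n+a_{n'}\big)&\le1-\Phi(x)+\gamma_n+a_{n'},\label{eq:H1}\\
\PP\big(\pm(T_n-T_n')>xS_n\big)&\le1-\Phi(x)+\gamma_n,\label{eq:H2}\\
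\PP\big(|S_n-S_n''|\ge\gamma_nS_n''\big)&\le\gamma_n.\label{eq:H3}
\end{align}
If the pair undersmooths, the claim is true for large $M$. This follows from \eqref{eq:U1}, Lemma \ref{lem:se}, and the bound $\sup_x|\Phi((1+t)x)-\Phi(x)|\le|t|$ for $|t|\le1/2$.

Enumerate these claims. Let $\hat k_n$ be the value $k_n$ of the first claim, among the first $n$, that is accepted by its test from Lemma \ref{lem:test}. Set $\hat k_n=1$ if none is accepted. Wpa1 the selected claim is the first true one, which is non-random. It therefore suffices to derive the conclusions for the sequence of any true claim.

\emph{Step 2: normality.} By \eqref{eq:H3} and Fubini's theorem, for large $n$ there is a number $\tau_n$ such that $\PP(|S_n-\tau_n|\ge\gamma_n\tau_n)\le\gamma_n<1$. Necessarily $\tau_n>0$, and $S_n/\tau_n=1+o_P(1)$. Passing to the limit \eqref{eq:anchor} in \eqref{eq:H1} gives
\[
\PP\big(\pm(T_n-\psi(P))>xS_n\big)\le1-\Phi(x)+\gamma_n.
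\]
Put $W=(T_n-\psi(P))/\tau_n$ and $W'=(T'_n-\psi(P))/\tau_n$. The last display and \eqref{eq:H2} hold for both signs and all rational $x$. Hence $W\Rightarrow N(0,1)$ and $W-W'\Rightarrow N(0,1)$.

\emph{Step 3: linearity.} Let $V$ and $V'$ be $W$ and $W'$ clipped to $[-\lambda_n,\lambda_n]$. If $\lambda_n\to\infty$ slowly enough, Step 2 gives $EV\to0$, $EV^2\to1$ and
\[
E(V-V')^2\le E\min\{(W-W')^2,4\lambda_n^2\}\to1 .
\]
Thus $\mathrm{Cov}(V,V')\ge1/2-o(1)$.

The statistic $V$ is symmetric in the observations. Let $\beta_d$ be the total variance of the terms of order $d$ in its Hoeffding decomposition (see \cite{ES}). Then
\[
\mathrm{Cov}(V,V')=\mathrm{Var}\,E[V\mid Z_1,\dots,Z_{n_1}]=\sum_{d=1}^n\frac{\binom{n_1}d}{\binom nd}\beta_d\le\frac{\beta_1}2+\frac{\mathrm{Var}V-\beta_1}4 .
\]
It follows that $\beta_1\to1$. So $V$ differs from its first-order term by $o(1)$ in $L^2$.

Put $\nu_n^*(z)=n\tau_n(E[V\mid Z_1=z]-EV)$ for large $n$. Since $W=V$ wpa1, we obtain $T_n-\psi(P)=P_n\nu_n^*+o_P(\tau_n)$. Finally, $s(\nu_n^*)/\sqrt n=\tau_n\sqrt{\beta_1}$, and all the conclusions follow.
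\end{proof}

\section{Appendix for Section \ref{sec:limits}}\label{app:limits}

The use of Baire category to rule out estimators goes back at least to \cite{LS}. In four of the proofs we define sets $O_M$, $M\in\mathbb N$, on which a procedure fails with probability above $1/2$ at some sample size $n\ge M$. These sets are open, because the failure probability is lower semicontinuous in the distribution for fixed $n$. We show that they are dense, so that by Baire's theorem some distribution belongs to all of them. Recall that the non-dyadic points of an interval form a Baire space.

\begin{proof}[Proof of Proposition \ref{pro:loss}]
We have $B_k(p)\le2\cdot2^{-k/2}$ for all $p$, and $B_k(p)=0$ for large $k$ if $p$ is dyadic. So the infimum in the statement is $O(n^{-1/4})$ at every $p$ and $O(n^{-1/2})$ at dyadic $p$. Likewise, the pair with $2^{k_n}\asymp n^{1/2}$ and $a_n=n^{-1/4}$ is attained at every $p$. The pair with $2^{k_n}\asymp n^{1/4}$ and $a_n=n^{-3/8}$ is attained at dyadic $p$. It therefore suffices to show that an estimator $T_n$ with error $o_P(n^{-1/4})$ at every dyadic point cannot have error $O_P(n^{-1/4})$ everywhere. Let
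\[
O_M=\{p:\PP_p(|T_n-\psi(p)|>Mn^{-1/4})>1/2\text{ for some }n\ge M\}.
\]
Take a dyadic $q$ with denominator $2^K$. Put $p_k=q+2^{-k}$ and $n=(2M)^44^k$. For large $k$,
\[
\psi(p_k)-\psi(q)\ge2^{-k}\Big(\sum_{K\le j<k}2^{j/2}-\sum_{0\le j<K}2^{j/2}\Big)\ge2^{-k/2}=2Mn^{-1/4}.
\]
Since $p_k-q=4M^2/\sqrt n$, the laws of the sample under $p_k$ are contiguous to those under $q$ as $k\to\infty$. Hence $|T_n-\psi(q)|<Mn^{-1/4}$ wpa1 under $p_k$, and $p_k\in O_M$ for large $k$. So each $O_M$ is dense. At a point of $\bigcap_MO_M$, the error is not $O_P(n^{-1/4})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:list}]
If $p$ is dyadic, then for all large $k$,
\begin{equation}\label{eq:flat}
\psi_k(x)=\psi(p)+x-p\quad\text{for all $x$ in a neighborhood of }p .
\end{equation}
Suppose that $p$ is not dyadic, and let $q_k$ be the multiple of $2^{-k}$ nearest to $p$. The denominators of the $q_k$ diverge, so $B_k(p)\le g(q_k)\to0$. If $|p-q_k|\le2^{-k}/8$ held for all large $k$, then $|q_k-q_{k+1}|<2^{-k-1}$ would force $(q_k)_k$ to be eventually constant, and $p$ would be dyadic. So \eqref{eq:flat} holds for infinitely many $k$ in this case too.

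Choose $k_n\to\infty$ among these indices, so slowly that the neighborhood in \eqref{eq:flat} eventually has radius at least $n^{-1/4}$. Let $\nu(z)=z-p$. By Hoeffding's inequality, for each $m\ge n_1$ we have $\psi_{k_n}(P_m)-\psi(p)=P_m\nu$ outside an event of probability $2e^{-\sqrt n/2}$. Together with Chebyshev's inequality, this gives the assertions about the two pairs.

Finally, suppose that $T_n$ is consistent at every dyadic point. Let $O_M$ be the set of non-dyadic $p$ such that $\PP_p(|T_n-p|>Mb_n)>1/2$ for some $n\ge M$. At a dyadic $q$, $T_n$ converges to $q+g(q)$, so this inequality holds at $q$ for some $n\ge M$. For that $n$ it also holds near $q$. Hence $O_M$ is dense. At a point of $\bigcap_MO_M$, the error is not $O_P(b_n)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:derivative}]
Suppose that such a rule exists, and let $\bar Z$ be the sample mean. Since $1/2\le\psi_k'\le3/2$, the remainder
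\[
\eta_n(p)=\sqrt n\,\{\psi_{\hat k_n}(\bar Z)-\psi_{\hat k_n}(p)-\psi'_{\hat k_n}(p)(\bar Z-p)\}
\]
is $o_P(1)$ under each $p$. Let $O_M$ be the set of non-dyadic $p\in(1/4,3/4)$ such that $\PP_p(|\eta_n(p)|>0.03)>1/2$ for some $n\ge M$. It is relatively open, because each $\psi_k'$ is continuous at non-dyadic points.

Take a dyadic $q\in(1/4,3/4)$ with denominator $2^K$. By the central limit theorem, there is an $n\ge M$ for which the event
\[
E=\{\hat k_n\ge K,\ |\eta_n(q)|<0.01,\ \sqrt n\,|\bar Z-q|>0.2\}
\]
has probability above $0.6$ under $q$. Fix this $n$, so that $\hat k_n$ takes finitely many values.

Let $p_N=q+1/(3\cdot2^N)$. For each $k\ge K$ we have $\psi_k'(q)=1$, while for large $N$
\[
\psi_k'(p_N)=1+u'\big(1/(3\cdot2^{N-k})\big)=3/4.
\]
On $E$, therefore, $\eta_n(p_N)\to\eta_n(q)+\sqrt n(\bar Z-q)/4$, and this limit exceeds $0.04$ in absolute value. Thus $p_N\in O_M$ for large $N$, and $O_M$ is dense. A point of $\bigcap_MO_M$ gives a contradiction.
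\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:support}]
Let $U_M$ consist of the directions $Q$ that are absolutely continuous with respect to $P$ and satisfy $\sup_k|Q((k,\infty))|\le M$. Take $\mathcal U=\{U_M:M\in\mathbb N\}$. For fixed $k$ and $M$ and small $t$,
\[
\psi_k(P+tQ)=\psi_k(P)+tQ(\{1\})\qquad\text{for all }Q\in U_M.
\]
The Dvoretzky--Kiefer--Wolfowitz inequality gives $\PP(\sqrt n(P_n-P)\notin U_M)\le2e^{-2M^2}$. So the hypotheses hold.

A rule as in the statement would make the bounded estimator $\psi_{\hat k_n}(P_n)$ consistent for $\psi(P)$. Then $\psi$ would be the pointwise limit of the functions $P\mapsto E_P\psi_{\hat k_n}(P_n)$, which are continuous in total variation. As $\mathcal M$ is an open subset of a complete metric space, $\psi$ would have a point of continuity. It has none, because distributions with finite support and distributions with infinite support are both dense.
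\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:critical}]
Let $\hat p$ be the Fourier transform of $p$. Then
\[
\sqrt k\,B_k(P)=\frac1{2\pi}\int|\hat p(t)|^2\sqrt k\,\big(1-e^{-t^2/(2k^2)}\big)\,dt .
\]
The integrand tends to zero and is bounded by $|t|^{1/2}|\hat p(t)|^2$. So $B_k(P)=o(k^{-1/2})$ by dominated convergence. Take $k_n=\lceil c_nn\rceil$, with $c_n\to0$ so slowly that $k_n\to\infty$ and $\sqrt n\,B_{k_n}(P)\to0$. Efficiency follows from \eqref{eq:GN}.

For the second assertion, let $X$ be the closure of the smooth densities supported in $[0,1]$ under the norm $\|\cdot\|_\infty+\|\cdot\|_{H^{1/4}}$. Let
\[
O_M=\{p\in X:\PP(\sqrt n\,|T_n-\psi(P)|>M)>1/2\text{ for some }n\ge M\}.
\]
We show that every smooth $p\in X$ is a limit of points of $O_M$, using perturbations of the kind used in \cite{BR}.

Choose an interval $[x_0,x_0+\ell]$ on which $p\ge c_0>0$. Choose a smooth $b$ with compact support in $(0,1)$, $\int b=0$ and $\int b^2=1$. Fix $c>0$, and put $A=M+3+4\|p\|_\infty$ and $J=\lceil cn\rceil$. For $e\in\{-1,1\}^J$ define
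\[
b_j(x)=\Big(\frac A{\ell\sqrt n}\Big)^{1/2}b\Big(\frac{J(x-x_0)}\ell-j+1\Big),\qquad\Delta_e=\sum_{j=1}^Je_jb_j .
\]
For large $n$, $p_e=p+\Delta_e$ is a smooth density; let $P_e$ be its law. Uniformly in $e$,
\[
\|\Delta_e\|_\infty\to0,\qquad\int\Delta_e^2=\frac A{\sqrt n},\qquad\int p\,\Delta_e=o(n^{-1/2}).
\]
The last estimate uses $\int b=0$ and the Lipschitz continuity of $p$. Hence $\sqrt n(\psi(P_e)-\psi(P))\to A$. Interpolation between $L^2$ and $H^1$ gives $\|\Delta_e\|^2_{H^{1/4}}\le CA\sqrt{J/n}$, with $C$ depending only on $b$ and $\ell$. So $p_e$ is as close to $p$ as we wish if $c$ is small and $n$ is large.

Let $\theta_j=\int b_j^2/p$, so that $\theta_j\le A/(c_0J\sqrt n)$. The likelihood ratio of the uniform mixture of the laws $P_e^{\otimes n}$ with respect to $P^{\otimes n}$ has second moment
\[
E_{e,e'}\Big(1+\sum_je_je_j'\theta_j\Big)^n\le\exp\Big(\frac{n^2}2\sum_j\theta_j^2\Big)\le\exp\Big(\frac{A^2}{2c_0^2c}\Big),
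\]
where $e$ and $e'$ are independent and uniform. The mixture is therefore contiguous to $P^{\otimes n}$. By efficiency at $p$, there are $e=e(n)$ such that, wpa1 under $P_e$,
\[
\sqrt n\,|T_n-\psi(P)-2(P_n-P)p|\le1.
\]
Under $P_e$, the variable $2\sqrt n(P_n-P)p$ has mean $o(1)$ and standard deviation at most $2\|p\|_\infty$. By Chebyshev's inequality, $\sqrt n\,|T_n-\psi(P)|\le2+4\|p\|_\infty$ with probability at least $3/4-o(1)$. By the choice of $A$, we get $p_e\in O_M$ for large $n$. Hence each $O_M$ is dense, and $T_n$ is not root-$n$ consistent at any point of $\bigcap_MO_M$.
\end{proof}

\end{document}
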